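\documentclass[11pt,a4paper]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\swap}{\mathrm{swap}}

\title{Which Elections Can Be Mapped?\\ A Dichotomy for the Swap Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine on which hereditary preference domains the isomorphic swap
distance can be approximated efficiently, up to a small fraction of its
diameter. There are exactly two obstructions: caterpillar group-separable
elections and riffle elections. If a domain misses an election of each kind,
then polynomial-time metrics approximate the distance arbitrarily well, and so
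do constant-size samples. In every other domain, sampling fails and, under the
Exponential Time Hypothesis, quasi-polynomial time is needed. The same family
of metrics attains this time bound on all elections.
\end{abstract}

\section{Introduction}

We ask when the isomorphic swap distance between elections can be replaced by a
metric that is easy to compute. This distance counts the swaps of adjacent
candidates needed to make two elections identical, up to renaming the candidates
and reordering the voters. Faliszewski et al.~\cite{similar} introduced it and
showed that it is NP-hard to compute, and hard to approximate multiplicatively
unless graph isomorphism is in P. For this reason, large maps of
elections~\cite{map} rely on substitutes, such as the positionwise metric or
distances between a few features~\cite{dap}.

Boehmer et al.~\cite{source} took the swap distance as the ideal and compared
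five other metrics to it. The EMD-positionwise metric did best, but it misplaced
caterpillar group-separable elections and confused balanced group-separable
elections with 2D-sphere ones. They closed by asking for a better metric. On a
map, the natural measure of error is additive, as a fraction of the diameter.
Neither the known hardness results nor the experiments say whether an efficient
metric can make this error small.

We answer this question for every domain of elections that is closed under
deleting candidates and deleting or copying voters. Our results are as follows:
\begin{enumerate}
\item We define a hierarchy of metrics that extends the positionwise one.
Level~$k$ takes time $m^{2k}\,\mathrm{poly}(n,m)$ for $m$ candidates and $n$
voters. For every fixed error, level $O(\log n)$ approximates the swap distance
on all elections.

\item We call a domain \emph{wild} if it contains all caterpillar elections or
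all riffle elections, and \emph{tame} otherwise. A constant level suffices
whenever one of the two compared elections comes from a tame domain. Tame
domains include the single-peaked, single-crossing, and Euclidean ones.

\item The swap distance within a domain can be estimated from random
subelections of constant size if and only if the domain is tame.

\item On every wild domain, assuming the Exponential Time Hypothesis (ETH),
telling almost isomorphic elections from distant ones takes time
$L^{(\log L)^{1-o(1)}}$, where $L=nm$. So the first result is nearly optimal.
\end{enumerate}

The closest earlier work concerns graphs. Arora, Frieze, and Kaplan~\cite{afk}
gave a quasi-polynomial additive approximation for quadratic assignment, and
Dahan et al.~\cite{dgnn} made it polynomial under bounded VC dimension. We share
their use of sampling, but we have to optimize over two matchings at once and we
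want the result to be a metric. That bounded VC dimension gives small
approximate descriptions is known for graphs~\cite{afn,ls}, as is the use of
Ramsey's theorem to list the minimal classes of unbounded
dimension~\cite{lozin}. We credit other techniques where they appear. Two
technical lemmas are proved in the appendix.

\section{Preliminaries}

We write $[r]$ for $\{1,\ldots,r\}$. We use the word \emph{metric} also for
pseudometrics.

\paragraph{Elections.}
An election $E=(C,V)$ has a set $C$ of $m$ candidates and a list $V$ of $n$
voters. Each voter is identified with her vote, a total order over $C$. A
\emph{prefix} of a vote is the set of its $j$ top candidates, for some
$0\le j\le m$. Cutting a vote after positions $\lfloor im/r\rfloor$, for
$i\in[r-1]$, splits it into $r$ \emph{blocks} of at most $\lceil m/r\rceil$
candidates each.

\paragraph{Swap Distance.}
Let $\swap(v,u)$ be the number of pairs of candidates that votes $v$ and $u$
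order differently. Take elections $E=(C,V)$ and $F=(C',V')$ of the same size,
that is, with the same $m$ and $n$. We normalize their isomorphic swap distance
as
\[
 \delta(E,F):=\frac{2}{nm^2}\min_{\sigma,\rho}\sum_{v\in V}
 \swap\big(\sigma(v),\rho(v)\big),
\]
where $\sigma\colon C\to C'$ and $\rho\colon V\to V'$ are bijections. Under this
normalization, the diameter tends to $1/2$ as $m$ grows~\cite{source}.

\paragraph{Couplings.}
Let $s_v(a,b)$ be $1$ if $v$ prefers $a$ to $b$, $-1$ if $v$ prefers $b$ to $a$,
and $0$ if $a=b$. For $v\in V$, $u\in V'$, and $x=(a,a')$, $y=(b,b')$ in
$C\times C'$, put
\[
 K_{v,u}(x,y):=\tfrac12\,|s_v(a,b)-s_u(a',b')|.
\]
This function is symmetric in $x$ and $y$ and takes values in $[0,1]$. For a
distribution $\pi$ on $C\times C'$, let $T_\pi(v,u)$ be the expectation of
$K_{v,u}(x,y)$ for independent $x,y\sim\pi$. We identify a bijection $\sigma$
with the uniform distribution on its graph, so that
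$T_\sigma(v,u)=2\,\swap(\sigma(v),u)/m^2$. If $\sigma$ is the identity, we just
write $T(v,u)$.

A \emph{coupling} of two finite sets is a distribution on their product with
uniform marginals. For elections of arbitrary sizes, let
\[
 \delta^*(E,F):=\min_{\pi,\rho}\ \Ex_{(v,u)\sim\rho}\,T_\pi(v,u),
\]
where $\pi$ couples the candidates and $\rho$ couples the voters. This is a
distance of Gromov--Wasserstein type~\cite{memoli}. It satisfies the triangle
inequality, because two couplings that share a set can be glued along it. It is
also close to $\delta$ (the proof is in Appendix~\ref{app:round}).

\begin{lemma}\label{lem:round}
For elections of the same size,
$\delta^*(E,F)\le\delta(E,F)\le\delta^*(E,F)+8/\sqrt m$.
\end{lemma}

\paragraph{Diversity.}
Let $\kappa_N(E)$ be the minimum, over sets $W$ of at most $N$ votes, of
$\frac1n\sum_{v\in V}\min_{w\in W}T(v,w)$. This is the normalized $N$-Kemeny
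score, used by Faliszewski et al.~\cite{diversity} to measure diversity. Note
that $\kappa_n(E)=0$.

\paragraph{Domains and Samples.}
A \emph{domain} is a class of elections that is closed under renaming and
deleting candidates, and under reordering, deleting, and copying voters. For
$k\le m$, the \emph{sample} $E[k]$ is the restriction of $E$ to $k$ distinct,
uniformly random candidates and $k$ uniformly random voters, drawn with
replacement. Different samples are always independent.

\paragraph{ETH.}
We use one consequence of ETH~\cite{ipz}: for no $\gamma>0$ can satisfiability
of 3-CNF formulas of size $s$ be decided in time $2^{O(s^{1-\gamma})}$.

\section{A Hierarchy of Metrics}\label{sec:hierarchy}

In this section we define our metrics and bound their error.

\subsection{Definition}

The $k$-th metric is the value of a game with $k$ rounds. In each round, a
player proposes a bijection $\sigma\colon C\to C'$, a candidate $c$ is drawn
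uniformly at random, and the pair $(c,\sigma(c))$ is recorded. At the end, the
player matches the voters and pays for their disagreements on the recorded
candidates. This is a quantitative relative of Hella's bijection
game~\cite{hella} and of the Weisfeiler--Leman distance of Chen et
al.~\cite{wl}.

\begin{definition}\label{def:dk}
Let $E$ and $F$ have the same size, with $m>k$. For $x_1,\ldots,x_k\in C\times
C'$ with empirical distribution $\hat\pi$, let
\[
 g_k(x_1,\ldots,x_k):=\min_{\rho}\frac1n\sum_{v\in V}T_{\hat\pi}(v,\rho(v)).
\]
For $t=k-1,\ldots,0$, let
\[
 g_t(x_1,\ldots,x_t):=\min_{\sigma}\frac1m\sum_{c\in C}
 g_{t+1}\big(x_1,\ldots,x_t,(c,\sigma(c))\big).
\]
Both minima are over bijections. We set $d_k(E,F):=g_0$. For $m\le k$, we set
$d_k:=\delta$.
\end{definition}

\begin{example}
Let $k=2$, $a\ne b$, and $a'\ne b'$. If $p$ voters in $E$ prefer $a$ to $b$, and
$p'$ voters in $F$ prefer $a'$ to $b'$, then $g_2((a,a'),(b,b'))=|p-p'|/(2n)$.
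So, for $m>2$, level two only sees the weighted majority relations.
\end{example}

\begin{proposition}\label{pr:basic}
Each $d_k$ is a metric, satisfies $d_k\le\delta$, and is computable in time
$m^{2k}\,\mathrm{poly}(n,m)$.
\end{proposition}
\begin{proof}
For $m\le k$, we try all $m!$ candidate matchings and solve an assignment
problem for the voters. Assume that $m>k$. View $g_t$ as a function of two
elections, each equipped with a sequence of $t$ candidates. It is symmetric and
it vanishes on identical arguments. For $t=k$, it satisfies the triangle
inequality because $|\cdot|$ does and voter matchings can be composed. By
composing candidate matchings, the inequality passes from $t+1$ to $t$.

If $\sigma$ and $\rho$ attain $\delta(E,F)$ and the player always uses them,
then her expected payment is $(1-1/k)\,\delta(E,F)$. Hence $d_k\le\delta$.
Finally, the recursion has $O(m^{2k})$ entries and each is an assignment
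problem.
\end{proof}

If the player instead pays for the differences between the positions of the
recorded candidates, then the one-round game gives exactly the EMD-positionwise
metric $d_{\mathrm{pos}}$, up to scaling. A swap moves two candidates by one
position each, so $d_{\mathrm{pos}}/(nm^2)\le\delta$. Thus
$\max\{d_{\mathrm{pos}}/(nm^2),d_1,\ldots,d_k\}$ is a metric that lies between
the positionwise and swap ones. It has all the guarantees that we prove for
$d_k$.

\subsection{Accuracy}

The error of $d_k$ is controlled by the diversity of just one of the elections.

\begin{theorem}\label{thm:error}
For all $k,N\ge1$ and all elections $E$ and $F$ of the same size,
\[
 \delta(E,F)\le d_k(E,F)+2\kappa_N(E)+17\sqrt{\ln(2Nk)/k}.
\]
\end{theorem}
\begin{proof}
We may assume that $m>k$. Replace each vote of $E$ by the closest member of a
set that attains $\kappa_N(E)$. The new election is within $\kappa_N(E)$ of $E$
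under $\delta$, and hence also under $d_k$. By the triangle inequalities, it
suffices to consider an election $E$ with at most $N$ distinct votes.

Let the player follow an optimal strategy. Let $\sigma_t$ be her bijection in
round $t$, let $x_t$ be the recorded pair, and let $\rho$ be her final voter
matching. Let $\hat\pi$ be the empirical distribution of $x_1,\ldots,x_k$, and
let $\bar\pi:=\frac1k\sum_t\sigma_t$. Then $\bar\pi$ is a coupling. We show that
it is almost as cheap as $\hat\pi$.

Fix $v\in V$ and $u\in V'$, and split both votes into $k$ blocks. For $x=(a,a')$
and $y=(b,b')$, let $K^-_{v,u}(x,y):=K_{v,u}(x,y)$ if $a,b$ are in different
blocks of $v$ and $a',b'$ are in different blocks of $u$. Otherwise, let
$K^-_{v,u}(x,y):=0$. Define $T^-$ from $K^-$ as $T$ was defined from $K$. Two
independent uniform candidates share a block with probability at most
$\lceil m/k\rceil/m\le2/k$. Since $\bar\pi$ has uniform marginals,
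\begin{equation}\label{eq:coarse}
 T_{\bar\pi}(v,u)\le T^-_{\bar\pi}(v,u)+4/k
 \qquad\text{and}\qquad T^-_{\hat\pi}(v,u)\le T_{\hat\pi}(v,u).
\end{equation}

Let $\mathcal F_u$ be the set of functions $K^-_{v,u}(\cdot,y)$, over all
$v\in V$ and $y\in C\times C'$. Such a function depends on $y$ only through two
block numbers, so $|\mathcal F_u|\le Nk^2$. Write $\pi(f)$ for the mean of $f$
under $\pi$, and let $Z_u:=\max_{f\in\mathcal F_u}|\hat\pi(f)-\bar\pi(f)|$. By
the symmetry of $K^-_{v,u}$,
\begin{equation}\label{eq:quad}
 T^-_{\bar\pi}(v,u)-T^-_{\hat\pi}(v,u)
 =\sum_y(\bar\pi+\hat\pi)(y)\sum_x(\bar\pi-\hat\pi)(x)\,K^-_{v,u}(x,y)\le2Z_u.
\end{equation}

For a fixed $f\in\mathcal F_u$, we have
$\hat\pi(f)-\bar\pi(f)=\frac1k\sum_t(f(x_t)-\sigma_t(f))$. Given the earlier
rounds, the $t$-th summand has mean zero and lies in an interval of length one.
Hoeffding's lemma gives
$\Ex\, e^{\lambda(\hat\pi(f)-\bar\pi(f))}\le e^{\lambda^2/(8k)}$ for all real
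$\lambda$. Therefore, for $\lambda>0$,
\[
 \Ex Z_u\le\frac{\ln(2Nk^2)}{\lambda}+\frac{\lambda}{8k},
\]
and the best $\lambda$ yields
$\Ex Z_u\le\sqrt{\ln(2Nk^2)/(2k)}\le\sqrt{\ln(2Nk)/k}$.

By \eqref{eq:coarse} and \eqref{eq:quad}, every play of the game satisfies
\[
 \delta^*(E,F)\le\frac1n\sum_{v\in V}T_{\bar\pi}(v,\rho(v))
 \le g_k(x_1,\ldots,x_k)+\frac4k+\frac2n\sum_{u\in V'}Z_u.
\]
The last sum does not depend on $\rho$. Taking expectations and applying
Lemma~\ref{lem:round}, we get
$\delta(E,F)\le d_k(E,F)+12/\sqrt k+2\sqrt{\ln(2Nk)/k}$. The claim follows
because $12/\sqrt{\ln 2}<15$.
\end{proof}

Taking $N=n$ gives a guarantee for all elections.

\begin{corollary}\label{cor:qptas}
For each $\varepsilon\in(0,1/2)$, some $k=O(\varepsilon^{-2}\log(n/\varepsilon))$
satisfies $\delta-\varepsilon\le d_k\le\delta$ on all elections with $n$ voters.
Hence $\delta$ can be approximated within $\varepsilon$ in time
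$m^{O(\varepsilon^{-2}\log(n/\varepsilon))}\,\mathrm{poly}(n)$.
\end{corollary}

\section{Tame and Wild Domains}\label{sec:domains}

Next we identify the domains on which a constant level is enough.

\begin{definition}
Fix a total order on the candidates, called the \emph{axis}, and a set $A$ of
candidates. The \emph{caterpillar vote} of $A$ lists $A$ along the axis and then
the other candidates against the axis. The \emph{riffle vote} of $A$ lists $A$
along the axis and then the other candidates along the axis. A caterpillar
(riffle) election consists of caterpillar (riffle) votes for a common axis.

A domain is \emph{wild} if it contains all caterpillar elections or all riffle
elections. Otherwise it is \emph{tame}.
\end{definition}

\begin{example}
For the axis $a,b,c$, the caterpillar votes are $abc$, $acb$, $bca$, and $cba$.
The riffle votes are all the votes except $cba$. In general, a caterpillar vote
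puts each candidate either above or below all the later ones. So caterpillar
elections are exactly the group-separable elections with a binary caterpillar
tree.
\end{example}

The following is our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for every
domain $\calD$.
\begin{enumerate}
\item If $\calD$ is tame, then for each $\varepsilon>0$ there is a $k$ such that:
\begin{enumerate}
\item[(a)] $\delta(E,F)-\varepsilon\le d_k(E,F)\le\delta(E,F)$ for each
$E\in\calD$ and each election $F$ of the same size;
\item[(b)] $\Ex\,|\delta(E[k],F[k])-\delta(E,F)|\le\varepsilon$ for all
$E,F\in\calD$ of the same size with $m\ge k$.
\end{enumerate}
\item If $\calD$ is wild, then:
\begin{enumerate}
\item[(a)] for no $k$ does any function of $E[k]$ and $F[k]$ estimate
$\delta(E,F)$ with expected error at most $1/100$ on all such pairs from $\calD$;
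\item[(b)] assuming ETH, for no $\eta,\gamma>0$ can an algorithm running in time
$L^{O((\log L)^{1-\gamma})}$, where $L=nm$, distinguish $\delta(E,F)\le\eta$
from $\delta(E,F)\ge c$ for $E,F\in\calD$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We prove part 1(a) in this section, parts 1(b) and 2(a) in
Section~\ref{sec:samples}, and part 2(b) in Section~\ref{sec:hard}.

\subsection{Prefix Dimension}

An election \emph{shatters} a set $X$ of candidates if each subset of $X$ is the
intersection of $X$ with a prefix of some vote. Its \emph{prefix dimension} is
the size of a largest shattered set. In other words, it is the VC dimension of
the family of all prefixes.

\begin{proposition}\label{pr:ramsey}
A domain is tame if and only if its elections have bounded prefix dimension.
\end{proposition}
\begin{proof}
An election with all the caterpillar votes, or all the riffle votes, shatters
its whole candidate set. So wild domains have unbounded dimension.

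Conversely, let $\calD$ have unbounded dimension. Fix $d$, and take $E\in\calD$
that shatters a very large set $X$. Order $X$ arbitrarily. Each $d$-element
subset of $X$ is then identified with $[d]$ in increasing order. Color it with
the set of orders on $[d]$ that the voters of $E$ induce on it. The number of
colors depends only on $d$. So, by Ramsey's theorem, there are candidates
\[
 y_1<z_1<y_2<z_2<\cdots<y_\ell<z_\ell,\qquad \ell=d^4,
\]
all of whose $d$-element subsets have the same color.

As $X$ is shattered, some voter $v$ ranks all the $y_i$ above all the $z_i$.
Applying the Erd\H{o}s--Szekeres theorem twice, we find indices
$i_1<\cdots<i_d$ such that $v$ ranks $y_{i_1},\ldots,y_{i_d}$ monotonically and
also ranks $z_{i_1},\ldots,z_{i_d}$ monotonically. For $A\subseteq[d]$, consider
the set
\[
 \{y_{i_t}:t\in A\}\cup\{z_{i_t}:t\notin A\}.
\]
Its $t$-th smallest element has index $i_t$. So the order that $v$ induces on it
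lists $A$ monotonically and then $[d]\setminus A$ monotonically, in two
directions that do not depend on $A$.

All these orders belong to the common color. Hence the voters of $E$ induce all
of them on a single $d$-element set. After reversing the axis if necessary, they
are all the riffle votes (if the two directions agree) or all the caterpillar
votes (if they differ). One of the two cases occurs for infinitely many $d$. By
the closure properties, $\calD$ is wild.
\end{proof}

We now show that bounded dimension implies low diversity. We use Haussler's
theorem~\cite{haussler}: if a family of subsets of an $m$-element set has VC
dimension at most $d$, and every two members differ in more than $\theta m$
elements, where $0<\theta\le1$, then the family has at most
$e(d+1)(2e/\theta)^d$ members.

\begin{lemma}\label{lem:cover}
For all $d\ge1$ and $r\ge2$, there is an $N=N(d,r)$ with $\ln N=O(dr\log r)$ and
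the following property. Every election of prefix dimension at most $d$ has a set
$W$ of at most $N$ votes such that each of its votes $v$ satisfies
$T(v,w)\le5/r$ for some $w\in W$.
\end{lemma}
\begin{proof}
Take a maximal family $\mathcal P$ of prefixes that pairwise differ in more than
$m/r^2$ candidates. Then $|\mathcal P|\le e(d+1)(2er^2)^d$. Split each vote into
$r$ blocks. Label the vote with the members of $\mathcal P$ closest to the $r-1$
prefixes that end at its cuts. There are at most $|\mathcal P|^{r-1}$ labels.
Let $W$ contain one vote for each label that occurs.

If $v$ and $w$ have the same label, then their corresponding prefixes differ in
at most $2m/r^2$ candidates. So at most $2m/r$ candidates have different block
numbers in $v$ and $w$. The two votes can disagree on a random pair only if it
involves such a candidate, or consists of two distinct candidates from one block
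of $v$. These events have probabilities at most $4/r$ and $1/r$.
\end{proof}

Together with Theorem~\ref{thm:error}, for $r=\lceil20/\varepsilon\rceil$, this
gives the next corollary. By Proposition~\ref{pr:ramsey}, it implies
Theorem~\ref{thm:main}, part 1(a).

\begin{corollary}\label{cor:ptas}
If $E$ has prefix dimension at most $d$ and $F$ is any election of the same
size, then $d_k(E,F)\ge\delta(E,F)-\varepsilon$ for all $k$ above a threshold of
order $d\,\varepsilon^{-3}\log(1/\varepsilon)$.
\end{corollary}

\subsection{Statistical Cultures}

Prefixes are intervals in single-peaked elections, arcs in elections
single-peaked on a circle, and balls in $t$-dimensional Euclidean elections. So
the prefix dimensions are at most $2$, $3$, and $t+1$, respectively.

To shatter three candidates, each of them must come first among the three in
some vote and last in another. This is impossible in a single-crossing election,
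whose votes on a triple lie either among $abc,bac,bca,cba$ or among
$abc,acb,cab,cba$, up to renaming. So the dimension is again at most~$2$.

These cases cover eight of the thirteen cultures in the dataset of Boehmer et
al.~\cite{source}. A ninth, the balanced group-separable culture, is handled
directly by Theorem~\ref{thm:error}. Two votes that make the same reversals at
the top $j$ levels of a complete binary tree satisfy $T\le2^{-j}$, so
$\kappa_N\le2^{-j}$ for $N=2^{2^j}$.

Thus the two failures of the positionwise metric that they observed are of
different kinds. Comparing balanced group-separable elections with 2D-sphere
ones needs only a constant level of the hierarchy. Caterpillar elections, in
contrast, form one of the two obstructions.

\section{Maps from Samples}\label{sec:samples}

An election from a tame domain is close to its own sample. Hence a map of large
elections can be drawn from small ones.

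\begin{lemma}\label{lem:sample}
Let $E$ have prefix dimension at most $d$, let $r\ge2$, and let $N=N(d,r)$. For
$k\le m$,
\[
 \Ex\,\delta^*(E,E[k])\le 11/r+1/k+2\sqrt{r^N/k}.
\]
\end{lemma}
\begin{proof}
Obtain $E'$ by replacing each vote with its representative from
Lemma~\ref{lem:cover}. Then $\delta^*(E,E')\le5/r$. Use the same candidates and
voters for $E[k]$ and $E'[k]$. Sampling multiplies the expected value of $T$ by
$(1-1/k)/(1-1/m)\le1$, so $\Ex\,\delta^*(E[k],E'[k])\le5/r$.

It remains to compare $E'$ with $E'[k]$. The type of a voter is her
representative. The type of a candidate is the list of its block numbers in the
representatives, each split into $r$ blocks. On either side there are at most
$r^N$ types. A type of frequency $p$ has sample frequency with mean $p$ and
variance at most $p/k$. By the Cauchy--Schwarz inequality, the expected total
variation distance between the true and sampled frequencies is at most
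$\frac12\sqrt{r^N/k}$.

Couple the voters, and couple the candidates, so that the types agree as often
as possible. A disagreement then requires a type mismatch for the voter, a type
mismatch for one of the two candidates, or two candidates from the same block.
So $\Ex\,\delta^*(E',E'[k])\le\frac32\sqrt{r^N/k}+1/r+1/m$. The triangle
inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1(b)]
By Lemma~\ref{lem:round} and the triangle inequality for $\delta^*$,
\[
 |\delta(E[k],F[k])-\delta(E,F)|\le\delta^*(E,E[k])+\delta^*(F,F[k])+8/\sqrt k.
\]
Apply Proposition~\ref{pr:ramsey} and Lemma~\ref{lem:sample}, choosing first $r$
and then $k$ large enough. All sufficiently large $k$ work, so one value serves
both 1(a) and 1(b).
\end{proof}

For the negative results, we encode matrices in elections. Fix a wild domain and
a kind of election, caterpillar or riffle, that it fully contains. For a binary
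$n\times m$ matrix $M$, let $E(M)$ be the following election of this kind. The
candidates are the columns, the axis is their left-to-right order, and each row
casts the vote of its set of ones. Given matrices $M$ and $M'$, the
\emph{mismatch} of a row bijection $\rho$ and a column bijection $\sigma$ is the
fraction of entries $(i,j)$ with $M(i,j)\ne M'(\rho(i),\sigma(j))$.

\begin{lemma}\label{lem:matrix}
Let $M$ and $M'$ be binary $n\times m$ matrices.
\begin{enumerate}
\item[(a)] Suppose that every two row sums, over both matrices, differ by at
most $\beta m$, and that all bijections have mismatch at least $h\ge\beta$. Then
$\delta(E(M),E(M'))\ge(h-\beta)^2/2$.
\item[(b)] Suppose that the axis is split into $q$ intervals of equal length,
and that some $\rho$ and $\sigma$ have mismatch $h$, where $\sigma$ maps each
interval to itself. Then $\delta(E(M),E(M'))\le2h+1/q$.
\end{enumerate}
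\end{lemma}
\begin{proof}
(a) Fix $\rho$ and $\sigma$, and identify the columns via $\sigma$. Consider two
matched rows, with sets of ones $A$ and $B$, that differ in $h'm$ entries. Both
$A\setminus B$ and $B\setminus A$ have at least $(h'-\beta)m/2$ elements. The
two votes disagree on every pair from $(A\setminus B)\times(B\setminus A)$. So
$T_\sigma\ge\max(h'-\beta,0)^2/2$ for these votes. This bound is convex and
nondecreasing in $h'$, and we average it over the rows.

(b) The relative order of two candidates in a vote depends only on their two
entries and their order on the axis. So matched votes agree on a pair unless it
lies in one interval or involves a mismatched entry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2(a)]
Let $M$ and $M'$ be independent, uniformly random binary $m\times m$ matrices,
and let $E=E(M)$ and $F=E(M')$. By Hoeffding's inequality, a fixed pair of
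bijections has mismatch below $1/4$ with probability at most $e^{-m^2/8}$. There
are $(m!)^2$ such pairs. Moreover, with probability $1-o(1)$ all row sums are
within $m^{2/3}$ of $m/2$. By Lemma~\ref{lem:matrix}(a), we have
$\delta(E,F)\ge1/40$ with probability $1-o(1)$. On the other hand,
$\delta(E,E)=0$.

Two samples use disjoint sets of row indices with probability at least
$1-k^2/m$. Given this event, two samples of $E$ have the same joint distribution
as a sample of $E$ and a sample of $F$. We may assume that the estimate lies in
$[0,1]$, so its means in the two situations differ by at most $k^2/m$. If its
expected error were always at most $1/100$, they would differ by at least
$1/40-2/100-o(1)$. This is a contradiction for large $m$.
\end{proof}

\section{Hardness on Wild Domains}\label{sec:hard}

In this section we prove Theorem~\ref{thm:main}, part 2(b). We compare a system
of linear equations with its homogeneous version, as did Cai, F\"urer, and
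Immerman~\cite{cfi} and, for approximate isomorphism, O'Donnell et
al.~\cite{owwz}. To make the instance dense, we form groups of square-root size,
in the spirit of birthday repetition~\cite{aim}. Fix $\eta>0$. All the constants
below are independent of~$\eta$.

\paragraph{Equations.}
Moshkovitz and Raz~\cite{mr} give a polynomial-time reduction from 3-CNF
formulas of size $s$ to systems of $s^{1+o(1)}$ equations over $\mathbb F_2$,
each with three variables. If the formula is satisfiable, then some assignment
violates an $o(1)$ fraction of the equations. Otherwise, every assignment
violates a $1/2-o(1)$ fraction at least.

We apply the usual degree reduction~\cite{py}. Each occurrence of a variable
becomes a new variable, and the copies are linked by equalities along a
bounded-degree graph of edge expansion at least one. This preserves the minimum
number of violated equations and multiplies the number of equations by $O(1)$.
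We obtain $R=s^{1+o(1)}$ equations, each with two or three distinct variables,
where each variable occurs $O(1)$ times.

\paragraph{Groups.}
Let $p=\lceil\sqrt R\rceil$. Greedily color the variables with $O(1)$ colors so
that no equation has two variables of one color. Cut the color classes into
$O(p)$ \emph{variable groups} of size at most $p$. Each equation now shares a
variable group with $O(p)$ other equations. So we can greedily form $O(p)$
\emph{equation groups} such that no two equations in a group touch the same
variable group.

Add empty groups until there are $q=\Theta(p)$ groups of each kind, where
$q\ge p$ and at most $q/10$ groups of each kind are nonempty. There is an
absolute constant $c_0>0$ such that, for large $s$, the minimum number of
violated equations is at most $\eta q^2/4$ if the formula is satisfiable, and at
least $c_0q^2$ otherwise.

A \emph{cell} is a pair $(P,Q)$ of an equation group and a variable group. There
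is at most one pair $(e,x)$ such that $e\in P$, $x\in Q$, and $x$ occurs in $e$.
If there is one, then we call the cell a \emph{check} for $(e,x)$. Each group
belongs to at most $q/10$ checks. Every other cell gets a bit, called its
\emph{tag}. The tags will make the groups recognizable. The next lemma is a
version of the robust asymmetry of random graphs~\cite{owwz,gw}, and we prove it
in Appendix~\ref{app:tags}.

\begin{lemma}\label{lem:tags}
For large $q$, tags with the following properties can be computed in time
$2^{O(q\log q)}$.
\begin{enumerate}
\item[(i)] For each equation group, the number of its tags equal to $1$ is
within $q^{2/3}$ of half the number of its tags.
\item[(ii)] Let $\alpha$ and $\alpha'$ be permutations of the equation groups
and of the variable groups, which move $t$ groups in total. Then there are at
least $qt/32$ cells $(P,Q)$ such that $(P,Q)$ and $(\alpha(P),\alpha'(Q))$ both
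have tags and these tags differ.
\end{enumerate}
\end{lemma}

\paragraph{Matrices.}
We form matrices $M_0$ and $M_1$. In both, the columns are the pairs $(Q,a)$
with $a\in\mathbb F_2^q$, sorted by $Q$. We use $|Q|$ of the coordinates of $a$
as values $a_x$ for the variables $x\in Q$.

The rows of $M_1$ are the pairs $(P,y)$, where $y$ gives a value $y_{e,x}$ to
each occurrence of a variable $x$ in an equation $e\in P$, so that all the
equations of $P$ hold. This leaves at most $2|P|\le q$ free bits. We pad $y$
with unconstrained bits so that each group has exactly $2^q$ rows. The rows of
$M_0$ are defined in the same way, with all right-hand sides set to zero.

In both matrices, the entry in row $(P,y)$ and column $(Q,a)$ is $y_{e,x}+a_x$
if $(P,Q)$ is a check for $(e,x)$. Otherwise, it is the tag of $(P,Q)$. We
output $E=E(M_0)$ and $F=E(M_1)$, which have $n=m=q2^q$.

\paragraph{Satisfiable Formulas.}
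Let an assignment $z$ violate at most $\eta q^2/4$ equations. Put $w_{e,x}=z_x$,
and then flip one bit $w_{e,x}$ in each violated equation $e$. Now $w$ satisfies
every equation. Map row $(P,y)$ to $(P,y+w)$ and column $(Q,a)$ to $(Q,a+z)$,
where $w$ and $z$ are restricted to the group and padded with zeros. These maps
are bijections. Entries change only in the checks for the flipped bits, so the
mismatch is at most $\eta/4$. By Lemma~\ref{lem:matrix}(b),
$\delta(E,F)\le\eta/2+1/q\le\eta$ for large $q$.

\paragraph{Unsatisfiable Formulas.}
Take any row and column bijections from $M_0$ to $M_1$, and let $h$ be their
mismatch. Let $\mu$ be the fraction of rows mapped outside their group plus the
fraction of columns mapped outside their group.

First, the fractions of rows sent from one group to another form a doubly
stochastic matrix. By Birkhoff's theorem, it is the mean of a random permutation
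$\alpha$. The columns likewise give a random permutation $\alpha'$, which we
take to be independent of $\alpha$. Together they move $q\mu$ groups in
expectation. The fraction of entries mapped from a tag to a different tag equals
the expected number of cells counted in Lemma~\ref{lem:tags}(ii), divided by
$q^2$. Hence
\begin{equation}\label{eq:tags}
 h\ge\mu/32.
\end{equation}

Second, pick one random row of $M_0$ from each equation group and one random
column from each variable group, independently. In expectation, $hq^2$ of the
$q^2$ selected entries are mismatched. Call a group \emph{stray} if its selected
row or column is mapped outside it. The expected number of stray groups is
$q\mu$, and each group is involved in at most $q$ equations.

If the selected column $(Q,a)$ is mapped to $(Q,a')$, put $z_x=a_x+a'_x$ for
$x\in Q$. Set all the other variables arbitrarily. The assignment $z$ violates
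at least $c_0q^2$ equations. Consider a violated equation $e\in P$ that involves
no stray group, and let the selected row $(P,y)$ be mapped to $(P,y')$. The
values $y_{e,x}+y'_{e,x}$ satisfy $e$. So for some variable $x$ of $e$ we have
$y_{e,x}+y'_{e,x}\ne z_x$, that is,
\[
 y_{e,x}+a_x\ne y'_{e,x}+a'_x.
\]
Thus the selected entry in the check for $(e,x)$ is mismatched. Different
equations have different checks. Taking expectations, we get
$c_0q^2\le hq^2+\mu q^2$, and \eqref{eq:tags} gives $h\ge c_0/33$.

Within a check, each row has equally many ones and zeros. So, by
Lemma~\ref{lem:tags}(i), any two row sums differ by at most $2q^{-1/3}m$. For
large $q$, Lemma~\ref{lem:matrix}(a) gives
$\delta(E,F)\ge c:=\frac12(c_0/66)^2$.

\paragraph{Running Time.}
The reduction takes time $2^{O(q\log q)}$, where $q=s^{1/2+o(1)}$, and it
produces $L=2^{O(q)}$. We may assume that $\gamma<1$. An algorithm as in
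part 2(b) would then decide satisfiability in time
$2^{O(q^{2-\gamma})}=2^{s^{1-\gamma/2+o(1)}}$, contradicting ETH. This completes
the proof of Theorem~\ref{thm:main}.\qed

\section{Summary}

On a tame domain, efficient metrics approximate the swap distance as well as we
like, and constant-size samples suffice for drawing a map. On every other
domain, including the unrestricted one, ETH rules out a polynomial-time metric
that is accurate up to a constant factor and an arbitrarily small additive
error. There, the quasi-polynomial time of Corollary~\ref{cor:qptas} is optimal
up to a $(\log L)^{o(1)}$ factor in the exponent.

Our guarantees are additive, so they say little about pairs of elections whose
distance is tiny compared to the diameter. Our constants are also far too large
for practice, especially the sample size in Lemma~\ref{lem:sample}, and we have
not run experiments. It would be useful to know how levels three and four
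perform on existing maps, and which domains admit good multiplicative
approximations.

\appendix

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

Bijections are couplings, so $\delta^*\le\delta$. For the other inequality, we
merge matchings along short cycles, an idea used in~\cite{afk,cvz}.

Let $\pi$ and $\rho$ attain $\delta^*(E,F)$. The objective is linear in $\rho$,
so by Birkhoff's theorem we may take $\rho$ to be a bijection. Put
$K=\frac1n\sum_vK_{v,\rho(v)}$. For a signed measure $\nu$ on $C\times C'$, let
$\Phi(\nu)=\sum_{x,y}K(x,y)\nu(x)\nu(y)$. Then $\Phi(\pi)=\delta^*(E,F)$, and we
seek a bijection $\sigma$ with $\Phi(\sigma)\le\Phi(\pi)+8/\sqrt m$.

Write $\pi$ as a convex combination of bijections, and let
$\ell=\lceil\sqrt m\rceil$. We merge the bijections into the first one, one at a
time. Suppose that the current coupling is $\nu=W\sigma+w\tau+\nu_0$, where
$\sigma$ is the result of the merges so far and $\tau$ is the next bijection.

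Cut each cycle of $\sigma^{-1}\tau$ of length $j>\ell$ into
$\lceil j/\ell\rceil\le2j/\ell$ paths with at most $\ell$ elements, and close
each path into a cycle. This gives a bijection $\tau'$ that differs from $\tau$
on at most $2m/\ell$ candidates, such that all the cycles of $\sigma^{-1}\tau'$
have length at most $\ell$. The coupling $\nu'=W\sigma+w\tau'+\nu_0$ is within
total variation distance $2w/\ell$ of $\nu$. As $K$ takes values in $[0,1]$, we
have $\Phi(\nu')\le\Phi(\nu)+4w/\ell$.

Each cycle $Z$ of $\sigma^{-1}\tau'$ satisfies $\sigma(Z)=\tau'(Z)$. So we obtain
a bijection $\sigma'$ by using, independently on each cycle, $\tau'$ with
probability $p=w/(W+w)$ and $\sigma$ otherwise. Let $\xi_Z$ indicate the first
choice, and let $\Delta_Z$ be the restriction of the measure $\tau'-\sigma$ to
$Z\times C'$. Then
\[
 \nu'':=(W+w)\sigma'+\nu_0=\nu'+(W+w)\sum_Z(\xi_Z-p)\Delta_Z.
\]
The variables $\xi_Z-p$ are independent with mean zero, and
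$\Phi(\Delta_Z)\le2(|Z|/m)^2$. Hence
\[
 \Ex\,\Phi(\nu'')=\Phi(\nu')+Ww\sum_Z\Phi(\Delta_Z)\le\Phi(\nu')+2w\ell/m.
\]
Fix an outcome that is no worse than this expectation, and continue with
$\nu''$. The weights $w$ sum to at most one. So we end with a single bijection,
and $\Phi$ grows by at most $4/\ell+2\ell/m\le8/\sqrt m$ in total.\qed

\section{Proof of Lemma~\ref{lem:tags}}\label{app:tags}

Choose the tags independently and uniformly at random. By Hoeffding's
inequality, (i) fails with probability at most $2q\,e^{-2q^{1/3}}$.

For (ii), fix $\alpha$ and $\alpha'$ that move $t\ge1$ groups. One of them moves
at least $t/2$ groups. For each of these groups, at least $0.8q$ of its cells
have a tag and are mapped to a different cell that has a tag. This gives at
least $0.4qt$ comparisons between two distinct cells. The map on cells is a
permutation, so these comparisons form disjoint paths and cycles. We can
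therefore select at least a third of them, and thus at least $qt/8$, so that no
two share a cell.

The outcomes of the selected comparisons are independent fair bits. So fewer
than $qt/32$ of them show different tags with probability at most $e^{-qt/64}$.
At most $(2q^2)^t$ pairs $(\alpha,\alpha')$ move $t$ groups. Hence the expected
number of bad events is at most
\[
 2q\,e^{-2q^{1/3}}+\sum_{t\ge1}\big(2q^2e^{-q/64}\big)^t,
\]
which is below one for large $q$.

There are at most $(q!)^2+q$ bad events, and each concerns a sum of independent
bits. Given any partial choice of tags, the conditional probability of each is
determined by binomial tails and can be computed in polynomial time. We fix the
tags one by one, never increasing the conditional expected number of bad events.
This takes time $2^{O(q\log q)}$ and ends with no bad event.\qed

\end{document}
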